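\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,longtable}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{mainthm}{Theorem}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\fa{\mathfrak{a}}
\def\Hilb{\operatorname{Hilb}}
\def\Gor{\operatorname{Hilb}^{G}}
\def\Spec{\operatorname{Spec}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Sym{\operatorname{Sym}}
\def\Res{\operatorname{Res}}
\def\ord{\operatorname{ord}}
\def\rk{\operatorname{rk}}
\def\codim{\operatorname{codim}}

\begin{document}

\title{Components of the Gorenstein loci of Hilbert schemes\\ of canonical threefolds}
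\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite Gorenstein subschemes, of arbitrary degree, of a threefold with
canonical Gorenstein singularities. We prove that they are all smoothable inside
the threefold when its singularities are isolated complete intersections with at
most one crepant divisor. For threefolds with del Pezzo cone points we list all
components of the Gorenstein locus in every degree. The quintic cone carries an
infinite series of components of less than the expected dimension. The first of
them consists of algebras with Hilbert function $(1,6,6,1)$.

As applications we obtain smoothability criteria in embedding dimensions four and
five with no bound on the length, and set-theoretic equations for all secant
varieties of high Veronese reembeddings of the first class of threefolds.
\end{abstract}

{\small\noindent\textbf{keywords:} Hilbert scheme of points, smoothability,
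Gorenstein algebra, canonical singularity, del Pezzo surface.\\
\textbf{MSC classes:} 14C05, 13H10, 14B05, 14J60.}

\section{Introduction and notation}

Let $X$ be a complex quasi-projective variety. We write $\Hilb_dX$ for the Hilbert
scheme of its finite subschemes of degree $d$, and $\Gor_dX$ for the open subset of
Gorenstein subschemes. A subscheme is \emph{smoothable in $X$} if it is a limit of
reduced subschemes of $X$. Such subschemes form a component of dimension
$d\cdot\dim X$, so $\Gor_dX$ is irreducible exactly when all its members are
smoothable in $X$.

For smooth $X$, the scheme $\Hilb_dX$ is irreducible in all degrees if and only if
$\dim X\le2$, by results of Fogarty \cite{Fo} and Iarrobino \cite{Ia}. The
Gorenstein locus stays irreducible in one more dimension, because Gorenstein ideals
of codimension three are Pfaffian \cite{BE,KMR}. Casnati, Jelisiejew and Notari
\cite{CJN} proved that $\Gor_d\PP^n$ is irreducible for $d\le13$, and for $d=14$
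when $n\le5$. For $d=14$ and $n\ge6$ they showed that there is just one further
component, formed by Iarrobino's algebras with Hilbert function $(1,6,6,1)$. The
locus is reducible for $n=5$, $d\ge42$ and for $n=4$, $d\ge140$, see
\cite{BB,IK,Je2}. Thus a criterion valid in all degrees needs another hypothesis.
The one given in \cite{CJN} is that the Hilbert function satisfies $H(2)\le5$ and
$H(3)\le2$.

Here we ask how far the theorem on smooth threefolds extends. Every finite scheme
lies on a threefold with isolated complete intersection singularities, so the
question is how singular the threefold may be. One dimension lower, the whole
Hilbert scheme of a surface with Du Val singularities is irreducible
\cite{Zh,CGGS,CY}, while worse surface singularities can give further components
\cite{GL}. The natural class to consider is therefore that of rational, or
equivalently canonical, Gorenstein singularities.

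A \emph{crepant divisor over $x\in X$} is a divisor on a resolution with centre $x$
and discrepancy zero. The canonical Gorenstein points with no such divisor are the
compound Du Val (cDV) points, among which we count the smooth ones. We call $x$ a
\emph{del Pezzo point of degree $k$} if it is an isolated singularity with a crepant
resolution whose exceptional locus is a smooth del Pezzo surface of degree $k$. The
model is the vertex of the anticanonical cone. Our main results are the following.

\begin{mainthm}\label{thm:irr}
Let $X$ be a local complete intersection threefold with rational singularities.
Suppose that each point of $X$ is either cDV or an isolated singularity with exactly
one crepant divisor. Then $\Gor_dX$ is irreducible of dimension $3d$ for every $d$.
\end{mainthm}

Put $d(k,\nu)=2\nu+k(\nu^3-\nu)/3$ and
\[
\Sigma_k=\{0\}\ \text{ for }k\le4,\qquad \Sigma_5=\{0,2,4,\ldots\},\qquad
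\Sigma_k=\{0,1,2,\ldots\}\ \text{ for }k\ge6.
\]

\begin{mainthm}\label{thm:comp}
Let $X$ be a Gorenstein threefold whose points are cDV, apart from del Pezzo points
$x_1,\ldots,x_m$ of degrees $k_1,\ldots,k_m$. For every $d$, the irreducible
components of $\Gor_dX$ correspond bijectively to the sequences
$(\nu_1,\ldots,\nu_m)$ with
\[
\nu_i\in\Sigma_{k_i}\quad\text{and}\quad \sum_i d(k_i,\nu_i)\le d .
\]
The component of such a sequence has dimension $3d+\sum_i(k_i-6)\nu_i$. Its general
member has degree $d(k_i,\nu_i)$ at $x_i$ and is reduced elsewhere.
\end{mainthm}

The general members are described explicitly in Section~\ref{sec:families}. Note
that $d(5,2)=14$, and the corresponding algebras have Hilbert function $(1,6,6,1)$.
So the degree $14$ found in \cite{CJN} begins an infinite series $14,108,362,\ldots$
attached to the first del Pezzo cone which is not a complete intersection. Among
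threefolds with Gorenstein singularities of cone type, the Gorenstein locus is
irreducible in all degrees if and only if the singularities are rational complete
intersections (Corollary~\ref{cor:iff}).

Theorem~\ref{thm:irr} has the following consequence for abstract algebras.

\begin{mainthm}\label{thm:alg}
An Artin Gorenstein algebra $\CC[[x_1,\ldots,x_n]]/I$ is smoothable, whatever its
length, in each of the following cases.
\begin{enumerate}
\item $n=4$ and $I$ contains an element whose initial form defines a cubic surface
with at most Du Val singularities.
\item $n=5$ and $I$ contains two elements whose initial forms are quadrics meeting in
a surface with at most Du Val singularities.
\end{enumerate}
\end{mainthm}

It also bears on Eisenbud's question about determinantal equations of secant
varieties. On a singular variety these can fail already for secant lines \cite{BGL}.
For the threefolds of Theorem~\ref{thm:irr}, every secant variety of a sufficiently
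high Veronese reembedding is cut out set-theoretically by catalecticant minors
(Corollary~\ref{cor:sec}).

We do not decide irreducibility for complete intersections with several crepant
divisors over one point, although Theorem~\ref{thm:structure} lists the candidates
for components there. Nor do we find the least degrees in which $\Gor_d\PP^4$ and
$\Gor_d\PP^5$ are reducible.

\medskip
The paper is arranged as follows. Section~\ref{sec:prelim} collects facts on dual
generators and on canonical singularities.

In Section~\ref{sec:structure} we construct two deformations which split a point off
a Gorenstein scheme. The first moves a point along a branch of a curve, which may be
singular. It is a relative of the ray families of \cite{CJN} and of the cleaving
along smooth curves in \cite{Je1}. The second is a family of links, in the sense of
\cite{PS}, on a Gorenstein curve. The conductor of a general such curve is governed
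by discrepancies, as in Lipman's theory of adjoint ideals \cite{Li}. It follows that
a scheme which admits neither deformation is attached to crepant divisors. This
disposes of cDV points, and the rest of the paper deals with the remaining case.

In Section~\ref{sec:families} we describe the one candidate family left for each
$\nu$ at a del Pezzo point. We reduce its deformation to finding an apolar
self-associated set of points. The passage from such sets to Artin Gorenstein
algebras is classical, see \cite{EP,IK}.

In Section~\ref{sec:bundles} we find these sets as zero loci of sections of rank two
bundles. We use the skew-symmetric flattenings of Landsberg and Ottaviani \cite{LO},
whose kernels were used for Waring decompositions in \cite{OO}. Here the bundle has
to vary in order to create a kernel. This is possible for $k\le4$, while for $k=5$
the bundle is rigid and the outcome depends on the parity of $\nu$.

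Section~\ref{sec:proofs} contains the proofs of the main theorems. No computer
calculation is used.

\subsection*{Notation}

We work over $\CC$. A threefold is irreducible, normal and quasi-projective.

\noindent\begin{longtable}{p{3cm}p{12cm}}
$S$ & the coordinate ring of an affine open subset of $X$.\\
$I(\varphi)$, $Z(\varphi)$ & the ideal and the scheme of a functional $\varphi$ on $S$.\\
$U^\perp$ & the orthogonal of an ideal $U$ with respect to $\varphi$.\\
$\ord_E$, $k_E$ & the valuation and the discrepancy of a divisor $E$ over $X$.\\
$H$, $k$ & the anticanonical class and the degree of a del Pezzo surface $E$.\\
$\fa_j$, $R_j$ & the ideal $\{\ord_E\ge j\}$ and the space $H^0(E,jH)$.\\
$\cP_\nu$ & the family of schemes defined in Subsection~\ref{ss:P}.
\end{longtable}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dual generators}

Let $\Spec S\subseteq X$ be open and let $\varphi\colon S\to\CC$ be linear. For
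$u\in S$ we write $u\varphi$ for the functional $h\mapsto\varphi(uh)$. Put
\[
I(\varphi)=\{u\mid u\varphi=0\},\qquad Z(\varphi)=\Spec S/I(\varphi),\qquad
\rk\varphi=\dim S/I(\varphi).
\]
If the rank is finite, then $Z(\varphi)$ is Gorenstein and the functionals vanishing
on $I(\varphi)$ are exactly the $u\varphi$. Every finite Gorenstein subscheme $Z$
arises in this way. The $\varphi$ with $Z(\varphi)=Z$ form a dense open subset of the
vector space $\OO_Z^*$ dual to $\OO_Z$.

For an ideal $U\supseteq I(\varphi)$ put $U^\perp=\{u\mid\varphi(uU)=0\}$. Then
$\codim U+\codim U^\perp=\rk\varphi$, and $\perp$ exchanges sums and intersections.

\begin{lem}\label{lem:rank}
\begin{enumerate}
\item If $\varphi(UU')=0$ for subspaces $U,U'\subseteq S$, then
$\rk\varphi\le\codim U+\codim U'$.
\item If $Z(\varphi)$ and $Z(\psi)$ are finite and disjoint, then $Z(\varphi+\psi)$ is
their union.
\item Let $\varphi_s$ be functionals of rank at most $d$, indexed by a disc, such that
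$\varphi_s(h)$ is holomorphic for each $h$. If $\rk\varphi_0=d$, then
$\rk\varphi_s=d$ for small $s$, and $Z(\varphi_s)$ tends to $Z(\varphi_0)$ in
$\Hilb_dX$.
\end{enumerate}
\end{lem}

\begin{proof}
In 1, the map $u\mapsto u\varphi$ sends $U$ into $(S/U')^*$. Point 2 is the Chinese
Remainder Theorem. For 3, choose a basis $b_1,\ldots,b_d$ of $S$ modulo
$I(\varphi_0)$. The matrix $(\varphi_s(b_ib_j))$ is invertible for small $s$, so the
$b_i$ are a basis modulo $I(\varphi_s)$. By Cramer's rule the coordinates of any
$h\in S$ in this basis are holomorphic in $s$.
\end{proof}

\subsection{Uncleavable schemes}\label{ss:uncl}

The next definition is the embedded form of strong non-smoothability from \cite{CJN}.

\begin{defn}
A finite Gorenstein scheme $Z\subseteq X$ of degree $d\ge2$ is \emph{cleavable} if it
is a limit of disconnected subschemes of $X$, and \emph{uncleavable} otherwise.
\end{defn}

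An uncleavable scheme is supported at one point, and the uncleavable schemes form an
open subset of $\Gor_dX$. Near a disjoint union, the Hilbert scheme is analytically
the product of the Hilbert schemes of the pieces. A general member of a component of
$\Gor_dX$ lies on no other component, and has the largest number of connected pieces
among the members of that component. So it is a disjoint union of reduced points and
uncleavable schemes.

\subsection{Canonical Gorenstein threefolds}\label{ss:can}

A Gorenstein singularity is rational if and only if it is canonical. A canonical
threefold has finitely many exceptional crepant divisors. A canonical Gorenstein
threefold point is cDV if and only if there is no crepant divisor over it, and it is
terminal if and only if it is isolated and cDV. See \cite[2.36, 5.24, 5.34,
5.38]{KM}. On a terminal Gorenstein threefold every $\mathbb{Q}$-Cartier Weil divisor
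is Cartier \cite[Lemma~5.1]{Ka}.

We also use Reid's description of a canonical complete intersection point $x$ which is
not cDV, see \cite[Section~2]{Re} and \cite[5.30, 5.35]{KM}. In suitable local
coordinates on a smooth ambient variety, $X$ is given by equations whose weighted
initial forms are a regular sequence of one of the following types.
\[
\begin{array}{c|cccc}
k&1&2&3&4\\\hline
\text{weights}&(1,1,2,3)&(1,1,1,2)&(1,1,1,1)&(1,1,1,1,1)\\
\text{degrees}&6&4&3&2,\ 2
\end{array}
\]
The weighted blow-up $Y\to X$ is crepant and $Y$ is canonical and Gorenstein. Its
exceptional divisor $G$ is the surface defined by the initial forms. It is Cartier and
$G^3=k$. General initial forms give a del Pezzo point of degree $k$.

\section{The shape of an uncleavable scheme}\label{sec:structure}

In this section $Z=Z(\varphi)$ is an uncleavable scheme of degree $d$ supported at
$x$, and $I=I(\varphi)$.

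\subsection{Moving a point along a branch}

A \emph{branch} is a non-constant holomorphic germ $\gamma\colon(\CC,0)\to(X,x)$.
Write $h(\gamma(t))=\sum_j\lambda_j(h)t^j$ and let $v(h)$ be the order of this series.
Put $\nu=\min v(I)$, $P_c=\{v\ge c\}$ and $P(\gamma)=P_\nu$. For $j<\nu$ the functional
$\lambda_j$ vanishes on $I$, so $\lambda_j=u_j\varphi$ for some $u_j\in S$. For
$c\le\nu$ the ideal $P_c^\perp$ is spanned by $I$ and $u_0,\ldots,u_{c-1}$.

\begin{lem}\label{lem:one}
We have $\lambda_i(u_j)=0$ for all $i,j<\nu$, that is,
$P(\gamma)^\perp\subseteq P(\gamma)$.
\end{lem}

\begin{proof}
Otherwise choose $a,b<\nu$ with $\beta=\lambda_a(u_b)\ne0$ and $w=a+b$ minimal. By
minimality $P_b^\perp\subseteq P_{a+1}$ and $v(u_b)=a$. In particular
$u_b\notin P_b^\perp$. Consider a functional
\[
\psi=\varphi-\beta^{-1}\lambda_w+\sum_{j<w}c_j\lambda_j,\qquad c_j\in\CC .
\]
It vanishes on $P_bP_b^\perp\subseteq P_{w+1}$. For $h\in P_b$ we have $v(hu_b)\ge w$
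and
\[
\psi(hu_b)=\lambda_b(h)-\beta^{-1}\lambda_a(u_b)\lambda_b(h)=0 .
\]
So $\psi$ vanishes on $P_b\cdot(P_b^\perp+\CC u_b)$, and $\rk\psi\le d-1$ for every
choice of the $c_j$. Now define
\[
\varphi_s(h)=\varphi(h)-\beta^{-1}\lambda_w(h)
+\beta^{-1}s^{-w}\Big(h(\gamma(s))-\sum_{j<w}\lambda_j(h)s^j\Big).
\]
This is holomorphic in $s$ and $\varphi_0=\varphi$. For $s\ne0$ it is the sum of a
functional $\psi$ as above, supported at $x$, and a non-zero multiple of the
evaluation at $\gamma(s)\ne x$. By Lemma~\ref{lem:rank} the scheme $Z$ is cleavable, a
contradiction.
\end{proof}

\begin{cor}\label{cor:perturb}
For $j<2\nu$ and small $\varepsilon$, the scheme $Z(\varphi+\varepsilon\lambda_j)$ is
uncleavable of degree $d$ and supported at $x$.
\end{cor}

\begin{proof}
The functional vanishes on $P_\nu P_\nu^\perp\subseteq P_{2\nu}$, so its rank is at
most $d$. Apply Lemma~\ref{lem:rank} and the openness of the uncleavable locus.
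\end{proof}

\begin{lem}\label{lem:two}
For any two branches, $P(\gamma')^\perp\subseteq P(\gamma)$.
\end{lem}

\begin{proof}
We mark with a prime the objects attached to $\gamma'$. We have to show that the
numbers $\lambda_i(u'_j)=\varphi(u_iu'_j)=\lambda'_j(u_i)$ vanish for $i<\nu$ and
$j<\nu'$. Otherwise choose $\beta=\lambda_a(u'_b)\ne0$ with $a+b$ minimal, and put
$\psi=\varphi+\varepsilon\lambda'_{2b}$ with $\varepsilon\ne0$ small. By
Corollary~\ref{cor:perturb}, $Z(\psi)$ is uncleavable.

Let $\Lambda$ be the span of $\lambda'_0,\ldots,\lambda'_{b-1}$. Choose a subspace
$\Theta$ of the span of $u'_0,\ldots,u'_{b-1}$ which $u\mapsto u\varphi$ maps
isomorphically onto $\Lambda$. If $v'(u)>b$, then $u\lambda'_{2b}\in\Lambda$. This
applies to $u'_0,\ldots,u'_b$ by Lemma~\ref{lem:one}, and to $u_i$ with $i<a$ by
minimality. Moreover $v'(u_a)=b$. Hence $\Theta\psi=\Lambda$, as $\varepsilon$ is
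small, and modulo $\Lambda$ we have
\[
u_i\psi\equiv\lambda_i\quad(i<a),\qquad u'_b\psi\equiv\lambda'_b,\qquad
u_a\psi\equiv\lambda_a+\varepsilon\beta\lambda'_b .
\]
So $\lambda_0,\ldots,\lambda_a$ are multiples of $\psi$, which means that
$\min v(I(\psi))>a$. Furthermore $\lambda_a=u\psi$ for
$u=u_a-\varepsilon\beta u'_b+\theta$ with $\theta\in\Theta$. We have
$\lambda_a(\theta)=0$ by minimality and $\lambda_a(u_a)=0$ by Lemma~\ref{lem:one}. Thus
$\lambda_a(u)=-\varepsilon\beta^2\ne0$, which contradicts Lemma~\ref{lem:one} for
$\psi$.
\end{proof}

\subsection{Moving a link on a Gorenstein curve}

Let $C\subseteq X$ be a reduced Gorenstein curve containing $Z$, with normalisation
$\tilde C$, and let $\varpi$ generate $\omega_C$ at $x$. By residue duality there is a
rational function $\eta$ on $C$, unique modulo $\OO_{C,x}$, such that
\[
\varphi(h)=\sum_{y\in\tilde C,\ y\mapsto x}\Res_y(h\eta\varpi).
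\]
Moreover $I\OO_{C,x}=\{h\in\OO_{C,x}\mid h\eta\in\OO_{C,x}\}$.

\begin{lem}\label{lem:link}
The function $\eta$ is regular at all points of $\tilde C$ over $x$.
\end{lem}

\begin{proof}
Write $\eta=p/q$ with $p,q\in\OO_{C,x}$, where $q$ is a non-zerodivisor vanishing at
$x$. In a small analytic neighbourhood of $x$, the divisors $Q_s=\{q+sp=0\}$ form a
finite flat family over a disc. It contains the constant family $W=\{p=q=0\}$. The
kernel of $\OO_{Q_s}\to\OO_W$ is generated by $p$. These kernels form a flat family of
cyclic modules, so they are the structure sheaves of a flat family of subschemes
$Z_s\subseteq C$. The ideal of $Z_0$ is $(q:p)=I\OO_{C,x}$, so $Z_0=Z$.

Away from $x$ the scheme $Z_s$ is given by $1+s\eta=0$. If $\eta$ has a pole at $y$,
then for small $s\ne0$ this equation has a simple solution close to $y$ and different
from $y$. So $Z_s$ has a reduced point as a connected component. Since $d\ge2$, the
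scheme $Z$ is cleavable, a contradiction.
\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:structure}
Let $X$ be a canonical Gorenstein threefold and let $Z(\varphi)\subseteq X$ be
uncleavable and supported at $x$. Then there are crepant divisors $E_1,\ldots,E_l$ over
$x$, with $l\ge1$, and positive integers $\nu_1,\ldots,\nu_l$ such that
\begin{enumerate}
\item $\varphi$ vanishes on $\{h\mid\ord_{E_i}h\ge2\nu_i\text{ for all }i\}$,
\item $\rk\varphi$ is twice the colength of
$J=\{h\mid\ord_{E_i}h\ge\nu_i\text{ for all }i\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $X$ is affine and $\omega_X$ is trivial. Take a log resolution
$Y\to X$ of $I$ which is an isomorphism over the smooth locus of $X\setminus\{x\}$, and
write $I\OO_Y=\OO_Y(-\sum\nu_EE)$. Let $g_1,g_2$ be general linear combinations of
generators of $I$, and let $C=\{g_1=g_2=0\}$. By Bertini's theorem $C\setminus\{x\}$ is
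smooth and misses the singular locus of $X$. So $C$ is a reduced Gorenstein curve.

The moving parts of $g_1$ and $g_2$ cut out a smooth curve $\tilde C\subseteq Y$, which
is the normalisation of $C$. It meets the fibre over $x$ transversally, at points lying
on only one exceptional divisor. Let $E_1,\ldots,E_l$ be the divisors which it meets
there and put $\nu_i=\nu_{E_i}$. We have $l\ge1$ because $x\in C$. By adjunction, at a
point $y\in\tilde C\cap E_i$,
\begin{equation}\label{eq:adj}
\ord_y\varpi=k_{E_i}-2\nu_i .
\end{equation}

Let $\gamma$ be the branch of $C$ given by $y$. Along it $I$ has order $\nu_i$. The
functional $\lambda_{2\nu_i-1}$ vanishes on the ideal of $C$. It is represented by a
form $\eta'\varpi$ with a pole of order exactly $2\nu_i$ at $y$. By
Corollary~\ref{cor:perturb}, Lemma~\ref{lem:link} applies both to $\eta$ and to
$\eta+\varepsilon\eta'$. So $\eta'$ is regular at $y$, and \eqref{eq:adj} gives
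$k_{E_i}\le0$. As $X$ is canonical, $E_i$ is crepant.

Now $\eta\varpi$ has poles of order at most $2\nu_i$ along $\tilde C\cap E_i$. This
proves Point 1. In particular $\varphi(J^2)=0$, so $J\subseteq J^\perp$. On the other
hand, $J$ is the intersection of the ideals $P(\gamma)$, where $\gamma$ runs over the
images of branches transversal to some $E_i$ at a general point. So $J^\perp$ is the
sum of the $P(\gamma)^\perp$, and it lies in $J$ by Lemma~\ref{lem:two}. Thus
$J=J^\perp$, which proves Point 2.
\end{proof}

\section{The families at a del Pezzo point}\label{sec:families}

\subsection{Definition and dimension}\label{ss:P}

Let $x$ be a del Pezzo point of degree $k$, with resolution $\pi\colon Y\to X$ and
exceptional surface $E$. Since $Y$ is smooth, $E$ is the only crepant divisor over $x$.
Its conormal bundle is $H=-K_E$. Put $\fa_j=\{h\in S\mid\ord_Eh\ge j\}$. We have
$R^1\pi_*\OO_Y(-jE)=0$ for $j\ge0$ by Kawamata--Viehweg vanishing. Hence
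\[
\fa_j/\fa_{j+1}=R_j:=H^0(E,jH),\qquad \dim R_j=1+k\binom{j+1}2 .
\]
The ring $R=\bigoplus R_j$ is a domain, and $\fa_\nu$ has colength
$e_\nu=\nu+k(\nu^3-\nu)/6$. We abbreviate $d_\nu=2e_\nu=d(k,\nu)$.

Let $\nu\ge1$. A functional $\varphi\in(S/\fa_{2\nu})^*$ has rank at most $d_\nu$ by
Lemma~\ref{lem:rank}. Its \emph{leading form} is the induced functional
$f\in R_{2\nu-1}^*$. Consider the condition
\begin{equation}\label{eq:full}
f(uR_\nu)\ne0\quad\text{for all non-zero }u\in R_{\nu-1}.
\end{equation}
It holds for a sum of evaluations at $\dim R_{\nu-1}$ general points, hence for general
$f$. Multiplying by powers of an element of $R_1$, we deduce from it that
\begin{equation}\label{eq:full2}
f(uR_{2\nu-1-i})\ne0\quad\text{for all }i<\nu\text{ and all non-zero }u\in R_i .
\end{equation}
In this case $I(\varphi)\subseteq\fa_\nu=\fa_\nu^\perp$, so $\rk\varphi=d_\nu$. We define
\[
\cP_\nu=\{Z(\varphi)\mid\varphi\in(S/\fa_{2\nu})^*,\ \rk\varphi=d_\nu\}
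\subseteq\Gor_{d_\nu}X .
\]
This set is irreducible and constructible. The fibres of $\varphi\mapsto Z(\varphi)$
have dimension $d_\nu$, so
\begin{equation}\label{eq:dim}
\dim\cP_\nu=e_{2\nu}-d_\nu=k\nu^3=3d_\nu+(k-6)\nu .
\end{equation}
By Theorem~\ref{thm:structure}, every uncleavable scheme supported at $x$ lies in some
$\cP_\nu$.

\begin{example}
For $k\ge3$ a general member of $\cP_2$ has Hilbert function $(1,k+1,k+1,1)$. For
$(k,\nu)=(4,3)$ we get $(1,5,13,13,5,1)$, and for $(k,\nu)=(3,5)$ we get
$(1,4,10,19,31,31,19,10,4,1)$.
\end{example}

\subsection{Cleaving with a self-associated set}

Put $g=\dim R_{\nu-1}$, so that $d_\nu=d_{\nu-1}+2g$. In the next definition the values
$h(p)$ are taken in any trivialisation of $H$ at $p$.

\begin{defn}\label{def:good}
A set $\Gamma\subseteq E$ of $2g$ distinct points is \emph{adapted} to
$f\in R_{2\nu-1}^*$ if
\begin{enumerate}
\item[(a)] $f(h)=\sum_{p\in\Gamma}\mu_ph(p)$ on $R_{2\nu-1}$, with all $\mu_p\ne0$;
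\item[(b)] there is a relation $\sum_{p\in\Gamma}\kappa_ph(p)=0$ on $R_{2\nu-2}$, with
all $\kappa_p\ne0$;
\item[(c)] no non-zero element of $R_{2\nu-2}$ vanishes doubly at all points of
$\Gamma$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:descent}
Let $\varphi\in(S/\fa_{2\nu})^*$ have rank $d_\nu$. If its leading form has an adapted
set $\Gamma$, then $Z(\varphi)$ is cleavable.
\end{prop}

\begin{proof}
At each $p\in\Gamma$ choose coordinates $(z,y_1,y_2)$ on $Y$ with $E=\{z=0\}$, and use
$z$ to trivialise $H$. For $h\in\fa_{2\nu-2}$ write $h=z^{2\nu-2}\tilde h$ near $p$. Put
$c_p=\mu_p/\kappa_p$. Choose $\xi_p\in\CC^2$ and $\kappa'_p\in\CC$, and let $x_p(s)$ be
the point with coordinates $(c_ps,\xi_ps)$. For small $s\ne0$ these are $2g$ distinct
points of $X\setminus\{x\}$. Define a functional on $S$ by
\[
\delta_s(h)=\sum_{p\in\Gamma}\frac{\kappa_p+s\kappa'_p}{s\,(c_ps)^{2\nu-2}}\;h(x_p(s)).
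\]
For $h\in\fa_{2\nu-2}$ it equals $s^{-1}\sum(\kappa_p+s\kappa'_p)\tilde h(x_p(s))$. By
(b) this is holomorphic at $s=0$, with value
\[
\sum_p\mu_p\,\partial_z\tilde h(p)
+\sum_p\big(\kappa'_p\tilde h(p)+\kappa_p\,\partial_{\xi_p}\tilde h(p)\big).
\]
By (a) the first sum agrees with $\varphi$ on $\fa_{2\nu-1}$. The second depends only
on the class of $h$ in $R_{2\nu-2}$, and by (c) it can be made equal to any functional
on this space. We choose $\xi_p$ and $\kappa'_p$ so that the total is $\varphi(h)$ for
all $h\in\fa_{2\nu-2}$.

Let $\varphi_s$ be equal to $\delta_s$ on $\fa_{2\nu-2}$ and to $\varphi$ on a fixed
linear complement. This is a holomorphic family with $\varphi_0=\varphi$. For $s\ne0$
the difference $\varphi_s-\delta_s$ vanishes on $\fa_{2\nu-2}$, so
$\rk\varphi_s\le d_{\nu-1}+2g=d_\nu$. By Lemma~\ref{lem:rank}, $Z(\varphi)$ is the limit
of the disconnected schemes $Z(\varphi_s)$.
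\end{proof}

\section{Rank two bundles and their Pfaffians}\label{sec:bundles}

In this section $E$ is a smooth del Pezzo surface of degree $k\le5$. Degrees and
semistability are taken with respect to $H$, and $N(j)$ means $N\otimes\OO(jH)$.

\subsection{A family of bundles}

A \emph{root} is a class $\alpha$ with $\alpha\cdot H=0$ and $\alpha^2=-2$, for example
the difference of two disjoint lines. Fix one. It has no cohomology, since
$h^0=h^2=\chi=0$. Restricting to a smooth anticanonical curve for $j>0$, and using
Serre duality for $j<0$, we get
\begin{equation}\label{eq:acm}
H^1(\pm\alpha+jH)=0\quad(j\in\mathbb{Z}),\qquad
h^0(\pm\alpha+jH)=k\binom{j+1}2\quad(j\ge0).
\end{equation}
For any divisor $G$ the Hodge index theorem gives
$(\alpha\cdot G)^2\le2\big((G\cdot H)^2/k-G^2\big)$. So $|\alpha\cdot G|\le1$ if $G$ is a
line and $k\ge2$, or if $G$ is a conic and $k=5$. For a line and $k=1$ we get
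$|\alpha\cdot G|\le2$. Hence $\pm\alpha+jH$ is nef when $kj\ge2$. It is then base point
free, like every nef class of degree at least two \cite[Theorem~III.1]{Ha}.

By Riemann--Roch the vector space $T=H^1(2\alpha-H)$ has dimension three. Each $t\in T$
defines an extension
\[
0\to\OO(\alpha)\to N_t\to\OO(H-\alpha)\to0 .
\]
We have $\det N_t=H$, so $N_t^\vee=N_t(-1)$. By \eqref{eq:acm}, $H^1(N_t(j))=0$ for all
$j$.

\begin{lem}\label{lem:stable}
The set of $t$ for which $N_t$ is not semistable has dimension at most one if $k\le4$,
and at most two if $k=5$.
\end{lem}

\begin{proof}
Let $t\ne0$. A line bundle of degree greater than $k/2$ in $N_t$ maps non-trivially to
$\OO(H-\alpha)$. So it is $\OO(H-\alpha-G)$ with $G$ effective of degree less than $k/2$,
and $G\ne0$ since the extension does not split. The class $t$ lies in the kernel of
$T\to H^1(2\alpha-H+G)$. This kernel has dimension at most
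$h^0(\omega_G(2\alpha))=h^1(\OO_G(-2\alpha))$.

If $G$ is a line, this number is at most one. There are finitely many lines, and this
settles $k\le4$. For $k=5$ the divisor $G$ may also have degree two. Smooth conics move
in pencils and give kernels of dimension at most one. There are finitely many divisors
$G=L+L'$ with $L,L'$ lines, possibly equal. We order them so that
$\alpha\cdot L'\le\alpha\cdot L$; if $L\cdot L'=1$, then $\alpha\cdot L'\le0$. The sheaf
$\OO_G(-2\alpha)$ is an extension of $\OO_L(-2\alpha)$ by $\OO_{L'}(-2\alpha-L)$. Both
have degree at least $-2$, so the kernel has dimension at most two.
\end{proof}

\subsection{Sections in the kernel of a skew form}

Fix $\nu\ge2$. For $N=N_t$ put $F=N(\nu-1)$ and $W=H^0(F)$. Then
\[
\det F=(2\nu-1)H,\qquad c_2(F)=2+k\nu(\nu-1)=2g,\qquad\dim W=k\nu^2 .
\]
Each $f\in R_{2\nu-1}^*$ gives a skew form
$\omega_f(\sigma,\sigma')=f(\sigma\wedge\sigma')$ on $W$. Put $r=\dim R_{2\nu-1}$ and
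\[
\cI_t=\{([\sigma],f)\in\PP W\times R_{2\nu-1}^*\mid\sigma\in\ker\omega_f\}.
\]
We call $\sigma$ \emph{regular} if its zero locus is finite.

\begin{lem}\label{lem:count}
The part of $\cI_t$ where $\sigma$ is regular is a vector bundle over an open subset of
$\PP W$, and has dimension $r$ if non-empty. If $N_t$ is semistable, the rest of $\cI_t$
has dimension less than $r$.
\end{lem}

\begin{proof}
Let $D$ be the divisorial part of the zero scheme of $\sigma$. The kernel of
$\sigma\wedge\colon F\to\det F$ is $\OO(D)$. So the fibre of $\cI_t$ over $[\sigma]$ is a
vector space of dimension $r-k\nu^2+h^0(D)$. For $D=0$ this gives the first claim.

Finitely many classes $D\ne0$ occur. The $[\sigma]$ belonging to one of them depend on
at most $h^0(D)+h^0(F(-D))-2$ parameters. It remains to prove that
\begin{equation}\label{eq:ineq}
2h^0(D)+h^0(F(-D))\le k\nu^2+1 .
\end{equation}

Let $p(c)$ be the sum of the positive terms of the sequence $c,c-k,c-2k,\ldots$. By
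repeated restriction to a smooth anticanonical curve, a class of degree $c$ has at most
$p(c)$ independent sections, or $p(c)+1$ if it is a multiple of $H$. We apply this to the
three classes
\[
D,\qquad\alpha+(\nu-1)H-D,\qquad-\alpha+\nu H-D .
\]
At most one of them is a multiple of $H$.

Write $c=D\cdot H=ak+b$ with $0\le b<k$, and put $n=\nu-a$. Semistability gives
$c\le k(\nu-\frac12)$. So $n\ge1$, and $b\le k/2$ if $n=1$. We have
\[
2p(c)=ka(a+1)+2(a+1)b,\qquad p(k(\nu-1)-c)+p(k\nu-c)=kn^2-(2n-1)b .
\]
Thus the left side of \eqref{eq:ineq} is at most $k\nu^2-\Delta+\epsilon$, where
\[
\Delta=(2n-1)c-2(a+1)b,
\]
and $\epsilon=2$ if $b=0$, while $\epsilon=0$ otherwise.

If $b=0$, then $\Delta\ge c\ge1$. If $b>0$ and $n\ge2$, then
$\Delta\ge a(3k-2b)+b>0$. If $b>0$ and $n=1$, then $a\ge1$ and
$\Delta=a(k-2b)-b\ge k-3b$. This is at least $-1$ unless $(k,b)=(4,2)$.

In this last case $\Delta=-2$, and we have used the bound $h^0(F(-D))\le2$. The bundle
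$F(-D)$ is semistable of degree zero. Two independent sections cannot span a subsheaf of
rank one, whose saturation would have positive degree. They cannot span a subsheaf of
rank two either, since then $\det F(-D)$ would be trivial, whereas it has odd degree on a
line. So $h^0(F(-D))\le1$, and \eqref{eq:ineq} holds.
\end{proof}

\begin{prop}\label{prop:adapted}
Let $\nu\ge1$. Suppose that $k\le4$, or that $k=5$ and $\nu$ is odd. Then a general
$f\in R_{2\nu-1}^*$ has an adapted set. Consequently a general member of $\cP_\nu$ is
cleavable.
\end{prop}

\begin{proof}
Suppose first that $k(\nu-1)\ge2$, so that $F$ is globally generated. Let $\cI$ be the
union of the $\cI_t$ over the open set of semistable $t\in T$. We claim that every fibre
of $\cI\to R_{2\nu-1}^*$ has dimension at least three.

If $k\nu$ is odd, then $\omega_f$ has a kernel for every $t$, and the claim follows. If
$k\nu$ is even, then $k\le4$. The spaces $W$ form a vector bundle on $T$, and for fixed
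$f$ the Pfaffian of $\omega_f$ is a regular function of $t$. It vanishes at $t=0$, because
there $W$ has the isotropic summand $H^0(\nu H-\alpha)$, of dimension greater than
$k\nu^2/2$. So it vanishes on a surface in $T$. By Lemma~\ref{lem:stable} a general point
of this surface is semistable. At such a point $\ker\omega_f$ has dimension at least two,
and the claim follows again.

By Lemma~\ref{lem:count}, the part of $\cI$ with $\sigma$ not regular has dimension at
most $r+2$. So the regular part dominates $R_{2\nu-1}^*$. It is irreducible, hence a
general $f$ comes from a general triple $(t,[\sigma],f)$ in it. The zero scheme $\Gamma$
of a general section $\sigma$ consists of $c_2(F)=2g$ reduced points. We check that it is
adapted to $f$. Let $\mathcal{J}$ be its ideal sheaf.

The sequence $0\to\OO\to F\to\mathcal{J}(2\nu-1)\to0$ shows that
$\sigma\wedge W=H^0(\mathcal{J}(2\nu-1))$. So $f$ is a general linear combination of the
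evaluations at $\Gamma$, which is (a). Since $K_E+\det F=(2\nu-2)H$, condition (b) is the
residue theorem for the section $\sigma$, see \cite{GH}; the $\kappa_p$ are the inverses
of the Jacobians of $\sigma$. Finally, twisting the resolution
$0\to F^\vee\otimes\det F^\vee\to\Sym^2F^\vee\to\mathcal{J}^2\to0$ gives
\[
0\to N(-\nu-1)\to\Sym^2N^\vee\to\mathcal{J}^2(2\nu-2)\to0 .
\]
Here $H^1(N(-\nu-1))=0$, and $H^0(\Sym^2N^\vee)\subseteq\Hom(N,N(-1))=0$ by
semistability. This proves (c).

Two cases remain. For them recall that, for an irreducible non-degenerate variety, the
dimension of the successive secant varieties grows by at least two at each step which
does not fill the ambient space \cite{Ad}.

Let $\nu=1$, so that $g=1$. Conditions (b) and (c) hold for any two points. Condition (a)
holds because the secant lines of the anticanonical image of $E$ fill $\PP^k$. For $k=5$
this is Severi's theorem, as $E$ is neither a cone nor the Veronese surface.

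Let $(k,\nu)=(1,2)$, so that $g=2$. Take four general points on a general curve
$B\in|2H|$. The system $|2H|$ maps them to four points of a smooth conic, which gives
(b). The only member of $|2H|$ through them is the smooth curve $B$, which gives (c).
Three general points of $E$ lie on such a curve, and the planes spanned by three points
of $E$ fill $\PP R_3^*=\PP^6$. So the spans of these quadruples fill $\PP^6$ as well,
which gives (a).

The last assertion follows from Proposition~\ref{prop:descent}.
\end{proof}

\subsection{The quintic surface}

\begin{prop}\label{prop:five}
Let $x$ be a del Pezzo point of degree five and let $\nu\ge2$ be even. Then the closure
of $\cP_\nu$ is a generically smooth component of $\Gor_{d_\nu}X$.
\end{prop}

\begin{proof}
Fix a semistable $N=N_t$. It is stable, since its degree is odd. By
Lemma~\ref{lem:count} we have $\dim\cI_t\le r$. As $\dim W$ is even, the non-empty fibres
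of $\cI_t\to R_{2\nu-1}^*$ have positive dimension. So $\omega_f$ is non-degenerate for
general $f$. Let $\varphi\in(S/\fa_{2\nu})^*$ have such a leading form $f$, satisfying
also \eqref{eq:full}, and put
\[
V=\{h\in R_\nu\mid f(hR_{\nu-1})=0\}.
\]
We will show that $V\cdot V=R_{2\nu}$ and deduce the dimension of the tangent space.

\emph{Step 1: an exceptional collection.} Let $B_1,\ldots,B_5$ be the classes of conics
on $E$. Then
\[
\OO(-B_1),\ \ldots,\ \OO(-B_5),\ \OO,\ N
\]
is an exceptional collection of the three-block kind studied in \cite{KN}. Indeed, the
$B_i-B_j$ are roots for $i\ne j$, so the first five terms are mutually orthogonal. The
bundles $\OO(-B_i)$ and $N^\vee$ have no cohomology. For $N^\vee(-B_i)$ we have
$h^0=h^2=0$ by stability, and $\chi=0$. Finally $\chi(N,N)=4+c_1^2-4c_2=1$, while $N$ is
simple and $\Ext^2(N,N)=0$ by stability. Every exceptional collection on a del Pezzo
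surface extends to a full one \cite{KO}, and $K_0(E)$ has rank seven. So our collection
is full.

\emph{Step 2: a bundle attached to $f$.} The system $V$ has no base point. Indeed, if $p$
were one, there would be a non-zero $u\in R_{\nu-1}$ with $f(uh)=h(p)$ for all
$h\in R_\nu$. As $h^0(N)=5$, some non-zero section $\tau$ of $N$ vanishes at $p$. Then
$u\tau$ would lie in $\ker\omega_f$.

By Serre duality $f$ is an element of $\Ext^2(\OO(\nu),\OO(-\nu))$. Its pull-back along
the surjection $V\otimes\OO\to\OO(\nu)$ is zero, by the definition of $V$. So $f$ is the
class of an exact sequence of vector bundles
\begin{equation}\label{eq:M}
0\to\OO(-\nu)\to M\to V\otimes\OO\to\OO(\nu)\to0 .
\end{equation}
The cohomology of $M$ consists of the kernel and cokernel of the map
$R_\nu/V\to H^2(\OO(-\nu))=R_{\nu-1}^*$ given by $f$. So it vanishes, by \eqref{eq:full}.
Since $N^\vee$ has no cohomology, that of $M\otimes N^\vee$ consists of the kernel and
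cokernel of
\[
W=H^0(N^\vee(\nu))\longrightarrow H^2(N^\vee(-\nu))=W^* .
\]
This map is $\pm\omega_f$, so this cohomology vanishes too. By Step 1, $M$ lies in the
subcategory generated by the mutually orthogonal bundles $\OO(-B_i)$. Hence $M$ is a
direct sum of copies of them. The classes $B_i+B_j-H$ have degree $-1$, so
$H^2(\Lambda^2M)=0$ by Serre duality.

\emph{Step 3: products.} The symmetric square of the resolution \eqref{eq:M} is a
resolution
\[
0\to\OO(-2\nu)\to M(-\nu)\to\Lambda^2M\oplus\big(V\otimes\OO(-\nu)\big)
\to V\otimes M\to\Sym^2V\otimes\OO
\]
of $\OO(2\nu)$. In its hypercohomology spectral sequence, the terms contributing to
$H^0(\OO(2\nu))$ are $\Sym^2V$, the space $V\otimes H^1(M)=0$, and
$H^2(\Lambda^2M)\oplus V\otimes H^2(\OO(-\nu))$. The functor $H^2$ is right exact and
$H^2(\OO)=0$, so $H^2(M(-\nu))$ maps onto $V\otimes H^2(\OO(-\nu))$. Thus the last term
does not survive, and $\Sym^2V\to R_{2\nu}$ is surjective.

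\emph{Step 4: the tangent space.} Put $I=I(\varphi)$. Let $h\in\fa_\nu$ have its class in
$V$. Then $h\varphi$ vanishes on $\fa_{\nu-1}$. By \eqref{eq:full2}, the map
$\fa_{\nu+1}\to(S/\fa_{\nu-1})^*$, $h'\mapsto h'\varphi$, is surjective. So $h-h'\in I$
for some $h'\in\fa_{\nu+1}$. Thus the initial forms of $I$ include $V$, and those of
$I^2$ include $R_{2\nu}$. The ring $R$ is generated in degree one and $I^2$ contains
$\fa_j$ for large $j$. Hence $I^2\supseteq\fa_{2\nu}$. As $S/I$ is self-injective,
\[
\dim\Hom(I,S/I)=\dim I/I^2\le e_{2\nu}-d_\nu=\dim\cP_\nu .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems and comments on their range}\label{sec:proofs}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Take integers $\nu_i\ge0$ with $\sum d(k_i,\nu_i)\le d$. Let
$\mathcal{Z}(\nu_1,\ldots,\nu_m)\subseteq\Gor_dX$ consist of the disjoint unions of a
member of $\cP_{\nu_i}$ at each $x_i$ with $\nu_i>0$, and of reduced points. This set is
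irreducible, and by \eqref{eq:dim} its dimension is $3d+\sum(k_i-6)\nu_i$. By
Subsection~\ref{ss:uncl} and Theorem~\ref{thm:structure}, every component of $\Gor_dX$ is
the closure of such a set. Different sequences give different closures.

By the local product structure, the closure is a component if and only if each
$\cP_{\nu_i}$ with $\nu_i>0$ is dense in a component of its own Hilbert scheme. For $k\le5$
this is decided by Propositions~\ref{prop:adapted} and~\ref{prop:five}: it happens exactly
when $k=5$ and $\nu$ is even.

Let $k=k_1\ge6$ and $\nu\ge1$. Choose a component containing the family $\cP_\nu$ at
$x_1$, say the closure of $\mathcal{Z}(\nu_1,\ldots,\nu_m)$. All its members have degree
at least $d(k_i,\nu_i)$ at $x_i$. So $\nu_1\le\nu$, and $\nu_i=0$ for $i>1$. Its dimension
is then $3d_\nu+(k-6)\nu_1\le\dim\cP_\nu$. Hence $\cP_\nu$ is dense in it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
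By Subsection~\ref{ss:uncl} it suffices to show that there is no uncleavable scheme $Z$.
By Theorem~\ref{thm:structure}, its support $x$ would not be cDV. So $x$ is an isolated
singularity with one crepant divisor $E$, and we may assume that it is the only singular
point of $X$.

Take the weighted blow-up $Y\to X$ of Subsection~\ref{ss:can}, with exceptional divisor
$G$ and $G^3=k\le4$. Every component of $G$ is crepant, so $G=mE$ for some $m$. There is
no other crepant divisor, so $Y$ is terminal and $E$ is Cartier. Then $k=m^3E^3$ forces
$m=1$. The initial forms of the equations of $X$ therefore define a graded domain, with
Hilbert function $1+k\binom{j+1}2$, and the weight filtration on $S$ is given by the
ideals $\fa_j=\{\ord_E\ge j\}$. Define $\cP_\nu$ as in Subsection~\ref{ss:P}; formula
\eqref{eq:dim} still holds. By Theorem~\ref{thm:structure}, every uncleavable scheme lies
in some $\cP_\nu$. Since $k<6$, we obtain:
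\begin{equation}\label{eq:small}
\text{every component of $\Gor_dX$ but the smoothable one has dimension less than $3d$.}
\end{equation}

Write $Z=Z(\varphi)\in\cP_\nu$ and $d=d_\nu$. Let $g_j$ be the equations of $X$ in the
smooth ambient variety, and let $g'_j$ be general weighted forms of the degrees in the
table. The equations $g_j+sg'_j$ define, near $x$, a flat family of threefolds $X_s$. For
small $s\ne0$, the point $x$ is a del Pezzo point of degree $k$ on $X_s$. The quotients of
$\OO_{X_s,x}$ by the elements of weight at least $2\nu$ have constant length $e_{2\nu}$,
so they form a vector bundle. We extend $\varphi$ to a section $\varphi_s$ of its dual.
Then $\rk\varphi_s\le d$, so $Z(\varphi_s)$ tends to $Z$ by Lemma~\ref{lem:rank}. By
Theorem~\ref{thm:comp}, $Z(\varphi_s)$ is smoothable in $X_s$ for small $s\ne0$.

In the relative Hilbert scheme, consider the closure of the set of reduced subschemes of
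the fibres $X_s$ with $s\ne0$. It has pure dimension $3d+1$, and we have just seen that it
contains $Z$. Its fibre over $s=0$ has pure dimension $3d$. So $\Gor_dX$ has dimension at
least $3d$ at $Z$. By \eqref{eq:small}, $Z$ is smoothable in $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The ideal $I$ contains all series of large order. So we may take the given elements to be
polynomials, and add general forms of large degree to them. By Bertini's theorem they then
define, near the origin, a threefold $X$ with an isolated singularity, which contains the
spectrum of the algebra. The blow-up $Y$ of the origin is crepant by adjunction. Its
exceptional divisor is the given surface, which is Cartier and has at most Du Val
singularities. So $Y$ has only isolated cDV singularities and is terminal. Thus $X$ is
canonical with exactly one crepant divisor, and Theorem~\ref{thm:irr} applies.
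\end{proof}

\subsection{Necessity of the hypotheses}

The next statement is a parameter count in the manner of Iarrobino \cite{Ia,IK}.

\begin{prop}\label{prop:noncan}
If a Gorenstein threefold $X$ has an isolated singularity $x$ which is not rational, then
$\Gor_dX$ is reducible for some $d$.
\end{prop}

\begin{proof}
We may assume that $X$ is projective and that $x$ is its only singular point. Let
$\pi\colon Y\to X$ be the relative canonical model. The divisor $K_Y-\pi^*K_X$ is
exceptional and $\pi$-ample, so its negative is effective. It is non-zero because $x$ is
not canonical. Let $L$ be a positive Cartier multiple of it. Then $K_Y\cdot L^2<0$.

The ideals $J_n=\pi_*\OO_Y(nL)$ have finite colength $\ell(n)$ and satisfy
$J_n^2\subseteq J_{2n}$. By Serre vanishing and asymptotic Riemann--Roch,
\[
\ell(n)=-\tfrac16L^3\,n^3+\tfrac14(K_Y\cdot L^2)\,n^2+O(n).
\]
So $\ell(2n)>8\ell(n)$ for large $n$. A general functional vanishing on $J_{2n}$ has some
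rank $d\le2\ell(n)$. The schemes of these functionals form a family of dimension
$\ell(2n)-d>3d$.
\end{proof}

We say that an isolated singularity is \emph{of cone type} if it has a resolution whose
exceptional locus is a smooth irreducible surface with ample conormal bundle.

\begin{cor}\label{cor:iff}
Let $X$ be a Gorenstein threefold each of whose points is cDV or of cone type. Then
$\Gor_dX$ is irreducible for all $d$ if and only if $X$ is a local complete intersection
with rational singularities.
\end{cor}

\begin{proof}
Let $E$ be the exceptional surface of a point of cone type. If $k_E>0$, the point is
terminal, hence cDV. If $k_E<0$, it is not rational and Proposition~\ref{prop:noncan}
applies. If $k_E=0$, it is a del Pezzo point, of some degree $k$. For $k\le4$ it is a
complete intersection, because $R$ is one. For $k\ge5$ it is not, since it has
codimension $k-2$ in its tangent space and multiplicity $k<2^{k-2}$. Now use
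Theorem~\ref{thm:comp}.
\end{proof}

\begin{remark}
We do not know whether Corollary~\ref{cor:iff} holds for all isolated Gorenstein
singularities. When there are several crepant divisors, Theorem~\ref{thm:structure} still
leaves finitely many explicit irreducible families in each degree. What is missing is an
analogue of Proposition~\ref{prop:adapted} for reducible exceptional surfaces.
\end{remark}

\subsection{Secant varieties}

Let $v_m$ be the $m$-th Veronese embedding of $\PP^n$, and let $\langle\,\cdot\,\rangle$
denote the linear span.

\begin{cor}\label{cor:sec}
Let $X\subseteq\PP^n$ be a projective threefold as in Theorem~\ref{thm:irr}, and let $m_0$
be the Gotzmann number of its Hilbert polynomial. Let $r\ge1$, $m\ge\max(2r,r-1+m_0)$ and
$r\le i\le m-r$. Then the $r$-th secant variety of $v_m(X)$ is cut out set-theoretically
in $\langle v_m(X)\rangle$ by the minors of size $r+1$ of the $i$-th catalecticant matrix.
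\end{cor}

\begin{proof}
The minors vanish on the secant variety. Conversely, let them vanish at a point
$q\in\langle v_m(X)\rangle$. In this range of $m$ and $i$, their zero set is the union of
the spans $\langle v_m(Z)\rangle$ of the subschemes $Z\subseteq\PP^n$ of degree at most
$r$, by \cite{BB}. For $m\ge r-1+m_0$ the Main Lemma of \cite{BGL} gives
\[
\langle v_m(Z)\rangle\cap\langle v_m(X)\rangle=\langle v_m(Z\cap X)\rangle .
\]
So $q\in\langle v_m(Z)\rangle$ for some $Z\subseteq X$ of degree at most $r$. After
trivialising $\OO_Z(m)$, the point $q$ is given by a functional $\varphi$ on $\OO_Z$, and
we may replace $Z$ by the Gorenstein scheme $Z(\varphi)$. By Theorem~\ref{thm:irr} it is a
limit of reduced subschemes of $X$. Since $m\ge r-1$, its span is the limit of their
spans. Hence $q$ lies on the secant variety.
\end{proof}

\end{document}
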